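\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\rO{\mathrm{O}}
\newcommand\rT{\mathrm{T}}
\newcommand\rU{\mathrm{U}}
\newcommand\rW{\mathrm{W}}
\newcommand\hW{\widehat{\mathrm{W}}}
\newcommand\tH{\widetilde{\mathrm{H}}}
\newcommand\NS{\mathrm{NS}}
\newcommand\tNS{\widetilde{\mathrm{NS}}}
\newcommand\CH{\mathrm{CH}}
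\newcommand\SL{\mathrm{SL}}
\newcommand\EL{\mathrm{EL}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Stab{\mathrm{Stab}^\dagger}
\newcommand\id{\mathrm{id}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Bloch's conjecture for autoequivalences]{A short proof of Bloch's conjecture for autoequivalences on K3 surfaces of Picard number at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Yu and Zhang proved that an (anti-)symplectic autoequivalence of a K3 surface of Picard number at least $3$ acts as $\pm\id$ on zero-cycles of degree zero. We give a shorter proof, by showing that every symplectic autoequivalence acts on cohomology as a product of spherical twists and line bundle twists. A Euclidean algorithm reduces this to a statement about $\Gamma_0(n)$, which follows from Pell's equation, quadratic reciprocity and Dirichlet's theorem on primes. The congruence subgroup property, strong approximation and twisted K3 surfaces are not used.

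The same proof covers anisotropic N\'eron--Severi lattices of rank two, a case recently settled by Chen and Li. We also prove the criterion of Li--Yu--Zhang for products of reflective involutions, in every Picard number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bloch's conjecture for autoequivalences}
Let $X$ be a complex projective K3 surface, with transcendental lattice $\rT(X)$ and Picard number $\rho(X)$. Through its Fourier--Mukai kernel, an autoequivalence $\Phi$ of $\rD^b(X)$ gives automorphisms
\[
\Phi^{\CH}:\CH_0(X)_{\hom}\to\CH_0(X)_{\hom}\quad\text{and}\quad \Phi^{\rm tr}:\rT(X)\to\rT(X).
\]
It is called symplectic if $\Phi^{\rm tr}=\id$, and anti-symplectic if $\Phi^{\rm tr}=-\id$.

\begin{conjecture}\label{conj}
Let $\Phi\in\Aut(\rD^b(X))$ and $\epsilon=\pm1$. The conditions $\Phi^{\rm tr}=\epsilon\,\id$ and $\Phi^{\CH}=\epsilon\,\id$ are equivalent.
\end{conjecture}

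The first results concerned the following symplectic cases:
\begin{itemize}
\item (Huybrechts \cite{Huy12}) $\NS(X)$ has $2$-rank at least $4$ and $3$-rank at least $3$;
\item (Voisin \cite{Voi12}, Huybrechts \cite{Huy12b}) automorphisms of finite order;
\item (Du--Liu \cite{DL}) automorphisms preserving an elliptic fibration.
\end{itemize}
Li, Yu and Zhang then obtained the two theorems below, which we reprove in this paper. The first concerns the action $\Phi^{\tNS}$ of $\Phi$ on $\tNS(X)=\ZZ\oplus\NS(X)\oplus\ZZ$. Reflective involutions are recalled in Definition \ref{def:ref}.

\begin{theorem}[{\cite[Theorem 1.2]{LYZ}}]\label{thm:criterion}
Let $\Phi\in\Aut(\rD^b(X))$ satisfy $\Phi^{\rm tr}=\epsilon\,\id$ with $\epsilon=\pm1$. Suppose that one of $\pm\Phi^{\tNS}$ is a product of reflective involutions. Then $\Phi^{\CH}=\epsilon\,\id$.
\end{theorem}

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} is true in each of the following cases:
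\begin{enumerate}
\item $\rho(X)\geq3$;
\item $X$ has a Jacobian fibration, that is, $\NS(X)$ contains a hyperbolic plane;
\item $\rho(X)=2$ and $\NS(X)$ is anisotropic.
\end{enumerate}
\end{theorem}

Cases (1) and (2) are \cite[Theorem 1.3]{LYZ}. Case (3) is due to Chen and Li \cite{CL}, and needs no extra work here.

\subsection{Generation by spherical twists and line bundles}
In \cite{LYZ}, Theorem \ref{thm:main} is deduced from Theorem \ref{thm:criterion}. The proof of the latter uses twisted K3 surfaces, Bridgeland moduli spaces and the results of \cite{Voi12,Huy12b}. The deduction uses the congruence subgroup property of spin groups, strong approximation and a case study of $2$-adic lattices. Chen and Li build on that argument, using Margulis's normal subgroup theorem and Serre's congruence subgroup theorem in rank two. We replace all of this by the following statement.

\begin{theorem}\label{thm:gen}
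Let $X$ be as in Theorem \ref{thm:main}. The group of isometries of the Mukai lattice that fix $\rT(X)$ pointwise is generated by the multiplications by $\exp(b)$ with $b\in\NS(X)$, the reflections in $(-2)$-vectors of $\tNS(X)$, and the involution $(r,l,s)\mapsto(-r,l,-s)$.
\end{theorem}

These generators come from line bundles, spherical twists and the shifted derived dual, whose actions on zero-cycles are evident. So Theorem \ref{thm:main} follows from Huybrechts' theorem that the cohomological action determines the action on Chow groups, which is also an input of \cite{LYZ,CL}. This is the strategy of \cite{Huy12}, with Theorem \ref{thm:gen} in place of Kneser's theorem on generation by reflections.

The main new step is Proposition \ref{prop:reduce}. It moves any isometry, by elementary operations, into the orthogonal group of $\ZZ\oplus\ZZ x\oplus\ZZ$ for a single class $x$ with $x^2=2n>0$. What remains is a matrix in $\Gamma_0(n)$. Up to one spherical twist, this matrix is a product of elementary matrices over a real quadratic order.

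The other ideas have earlier sources. Our use of transvections is modelled on Eichler's criterion, which however needs two hyperbolic planes (see \cite[Proposition 3.3]{GHS}). The group $\SL_2$ over a real quadratic field was brought to this problem in \cite{CL}. Lemma \ref{lem:elem} is a special case of results of Vaserstein and Liehl \cite{Vas,Lie}. We prove it in full, adapting a device from work on bounded generation \cite{Vse,MRS}. For Theorem \ref{thm:criterion}, we show that the argument of \cite[\S3.5]{LYZ} for vectors of square $2$ also handles isotropic vectors. This removes twisted Mukai lattices and the results of \cite{Voi12,Huy12b} from its proof. We do not discuss the twisted variants or the hyper-K\"ahler applications in \cite{LYZ}.

\subsection*{Organization of the paper}
Section \ref{sec:actions} translates the problem into lattice theory. Section \ref{sec:ref} treats reflective involutions and proves Theorem \ref{thm:criterion}. Section \ref{sec:gen} proves Theorems \ref{thm:gen} and \ref{thm:main}. It does not depend on Section \ref{sec:ref}, which a reader interested only in Theorem \ref{thm:main} can skip.

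\section{Actions of (anti-)autoequivalences}\label{sec:actions}

\subsection{The Mukai lattice}
Let $\tH=\ZZ\oplus\rH^2(X,\ZZ)\oplus\ZZ$, with the unimodular pairing
\[
\langle(r,l,s),(r',l',s')\rangle=l\cdot l'-rs'-r's .
\]
Write $\rU=\ZZ\oplus0\oplus\ZZ$ and $q(l)=l^2/2$. A \emph{root} is a vector of square $-2$ in $\tNS(X)=\rU\oplus\NS(X)$. Let $\Gamma\subseteq\rO(\tH)$ be the pointwise stabilizer of $\rT(X)$. By unimodularity, restriction identifies $\Gamma$ with the group of isometries of $\tNS(X)$ acting trivially on its discriminant group. For $b\in\NS(X)$ and a root $\delta$, it contains
\[
t_b(r,l,s)=(r,\ l+rb,\ s+l\cdot b+rq(b)),\quad s_\delta(y)=y+\langle y,\delta\rangle\delta,\quad \iota(r,l,s)=(-r,l,-s).
\]
Let $\rW$ be the group generated by all $t_b$ and $s_\delta$, and let $\hW=\langle\rW,\iota\rangle$. Theorem \ref{thm:gen} says that $\Gamma=\hW$.

The reflection in the root $(1,0,1)$ is $s_0(r,l,s)=(-s,l,-r)$. Thus $\hW$ contains $\rO(\rU)=\langle s_0,\iota\rangle$, and $\rW$ contains $t'_b=s_0t_{-b}s_0$, which is given by
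\[
t'_b(r,l,s)=(r+l\cdot b+sq(b),\ l+sb,\ s).
\]

\subsection{Chow groups and cohomology}
An autoequivalence $\Phi$ acts on $\tH$ and on $\CH^*(X)_\QQ$ by the Mukai vector of its kernel. The homologically trivial part of $\CH^*(X)_\QQ$ is $\CH_0(X)_{\hom}$, since this group is uniquely divisible by Roitman's theorem. The restriction of the action to it is $\Phi^{\CH}$.

An \emph{anti-autoequivalence} is a functor $\Phi\circ\DD$, where $\DD=R\mathcal{H}om(-,\mathcal O_X)$. We let $\DD$ act by $(-1)^i$ on $\rH^{2i}$ and on $\CH^i$. This defines $\Psi^{\tH}$ and $\Psi^{\CH}$ for every (anti-)autoequivalence $\Psi$, compatibly with composition. The shift $[1]$ acts as $-\id$ on both groups.

\begin{theorem}\label{thm:input}
Let $\Phi,\Phi'\in\Aut(\rD^b(X))$.
\begin{enumerate}
\item {\rm(Huybrechts \cite[\S2]{Huy10})} If $\Phi^{\tH}=\Phi'^{\tH}$, then $\Phi^{\CH}=\Phi'^{\CH}$.
\item {\rm(Huybrechts--Macr\`i--Stellari \cite{HMS})} $\Phi^{\tH}$ preserves the orientation of positive four-planes in $\tH_\RR$.
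\end{enumerate}
\end{theorem}

Since $\DD$ reverses this orientation, so does every anti-autoequivalence.

\begin{definition}
Let $K\subseteq\Gamma$ be the subgroup of elements of the form $\Psi^{\tH}$, where $\Psi$ is an autoequivalence with $\Psi^{\CH}=\id$ or an anti-autoequivalence with $\Psi^{\CH}=-\id$.
\end{definition}

\begin{lemma}\label{lem:K}
We have $\hW\subseteq K$. Moreover, for $\Phi\in\Aut(\rD^b(X))$ and $\epsilon=\pm1$,
\[
\epsilon\,\Phi^{\tH}\in K\ \Longrightarrow\ \Phi^{\CH}=\epsilon\,\id\ \Longrightarrow\ \Phi^{\rm tr}=\epsilon\,\id .
\]
\end{lemma}

\begin{proof}
Tensoring with a line bundle shows that $t_b\in K$, and $\DD[1]$ shows that $\iota\in K$. The twist in a spherical object $E$ acts on the Grothendieck group by $F\mapsto F-\chi(E,F)E$, hence trivially on $\CH_0(X)_{\hom}$. Every root $(r,l,s)$ with $r>0$ is the Mukai vector of a spherical bundle \cite{Kul}. So $s_\delta=s_{-\delta}\in K$ whenever $r\neq0$, and in particular $t'_b\in K$. A root $(0,l,s)$ is sent to one with $r\ne0$ by $t'_l$ or $t'_{-l}$. Hence $\hW\subseteq K$.

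For the two implications, we may shift $\Phi$ and assume $\epsilon=1$. Suppose $\Phi^{\tH}=\Psi^{\tH}$ with $\Psi$ as in the definition of $K$. By Theorem \ref{thm:input}, $\Psi$ is an autoequivalence and $\Phi^{\CH}=\Psi^{\CH}=\id$.

Finally, $\Phi^{\CH}$ and $\Phi^{\rm tr}$ are both induced by the codimension two component $Z$ of the Mukai vector of the kernel. If $Z-\Delta_X$ kills $\CH_0(X)_{\hom}$, it kills $\rH^{2,0}(X)$ by Mumford's theorem for correspondences \cite[\S10.2]{VoiBook}. It then kills the irreducible Hodge structure $\rT(X)_\QQ$.
\end{proof}

\section{Bloch's conjecture for reflective involutions}\label{sec:ref}

In this section the Picard number is arbitrary. We show that $K$ contains every reflective involution.

\subsection{Reflective involutions}
\begin{definition}[{\cite[\S3.1]{LYZ}}]\label{def:ref}
An element $g\in\Gamma$ is a \emph{reflective involution} if there is a primitive $v\in\tNS(X)$ with $g(v)=-v$ such that $g$ is the identity on $v^\perp$ (if $v^2\neq0$) or on $v^\perp/\ZZ v$ (if $v^2=0$).
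\end{definition}

It does not matter whether $v^\perp$ is taken in $\tNS(X)$ or in $\tH$. Put $\Sigma=\ker(g+\id)\subseteq\tNS(X)$. If $v^2\ne0$, then $\Sigma=\ZZ v$, and $v^2=\pm2$ because $\tH$ is unimodular. If $v^2=0$, the generalized $(-1)$-eigenspace of $g$ is a nondegenerate plane containing $v$, so $g=-\id$ on it and $\Sigma$ has signature $(1,1)$. In both cases $g$ is the identity on $\Sigma^\perp$.

\subsection{Bridgeland moduli spaces}
Consider the vectors $\Omega\in\tNS(X)_\CC$ whose real and imaginary parts span a positive plane orthogonal to no root. They form two connected components, exchanged by complex conjugation. Let $\Stab(X)$ be Bridgeland's distinguished component of the space of stability conditions. An anti-autoequivalence $\Psi$ sends a stability condition with central charge $\langle\Omega,-\rangle$ and slicing $\mathcal P$ to the one with central charge $\langle\Psi^{\tH}\overline\Omega,-\rangle$ and slicing $\phi\mapsto\Psi(\mathcal P(-\phi))$. We use the following known facts.

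\begin{enumerate}
\item[(a)] The central charge makes $\Stab(X)$ a Galois cover of one of the two components. The deck transformations are given by autoequivalences acting trivially on $\tH$ \cite[Theorem 1.1]{Bri}.
\item[(b)] Each orientation-preserving Hodge isometry of $\tH$ is induced by an autoequivalence preserving $\Stab(X)$ \cite[Proposition 7.9]{Har}. The dual $\DD$ also preserves $\Stab(X)$ \cite[Proposition 2.11]{BMb}.
\item[(c)] Let $v\in\tNS(X)$ be primitive with $v^2=0$ (resp.\ $v^2=2$), and let $\sigma\in\Stab(X)$ be $v$-generic. The moduli space $M=M_\sigma(v)$ is a projective K3 surface (resp.\ a projective fourfold of $K3^{[2]}$-type). Let $\gamma\in\rH^2(M,\QQ)\otimes\tH$ be the K\"unneth component of the Mukai vector of a quasi-universal family, divided by its similitude. It is well defined modulo $\rH^2(M,\QQ)\otimes v$, and $\theta(y)=\langle\gamma,y\rangle$ identifies $v^\perp/\ZZ v$ (resp.\ $v^\perp$) with $\rH^2(M,\ZZ)$ \cite[Theorem 6.10, \S7]{BMa}.
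\item[(d)] An automorphism of $M$ acting trivially on $\rH^2(M,\ZZ)$ is the identity. This is classical for K3 surfaces; for fourfolds see \cite[Proposition 10]{Bea} and \cite[Theorem 2.1]{HT}.
\item[(e)] The classes $c_2(E)-c_2(E')$ with $E,E'\in M$ generate $\CH_0(X)_{\hom}$. See \cite[\S2.2]{SYZ} for $v^2=2$. For $v^2=0$, the (possibly twisted) universal family is the kernel of an equivalence, so it induces an isomorphism on $\CH_0(-)_{\hom}$ \cite[\S2]{Huy19}.
\end{enumerate}

\begin{proposition}\label{prop:ref}
Every reflective involution $g$ lies in $K$.
\end{proposition}

\begin{proof}
The case $v^2=-2$ is contained in Lemma \ref{lem:K}. If $v^2=0$ and $\Sigma$ contains a root $\delta$, then $s_\delta g$ is a reflection, and we are reduced to the case $v^2=\pm2$. So we may assume that $v^2\in\{0,2\}$ and that $\Sigma$ contains no root.

Both $\Sigma$ and its complement in $\tNS(X)$ have one positive direction. Choose $\omega_1\in\Sigma_\RR$ and $\omega_2\in\Sigma^\perp_\RR\cap\tNS(X)_\RR$ of positive square, with $\langle\omega_1,v\rangle>0$ and with $\omega_2$ so general that $\omega_2^\perp\cap\tNS(X)=\Sigma$. By (a), after possibly changing the sign of $\omega_2$, there is $\sigma\in\Stab(X)$ lying over $\Omega=\omega_1+i\omega_2$.

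Take a $\sigma$-semistable object of class $v$ and phase $0$. The classes of its stable factors are orthogonal to $\omega_2$, so they lie in $\Sigma$. Their squares are at least $-2$, hence at least $0$. They therefore lie in the convex cone $\{y\in\Sigma_\RR: y^2\geq0,\ \langle\omega_1,y\rangle\geq0\}$. As $v$ is primitive and spans an extremal ray of this cone, there is only one factor, and the object is stable. Stability is open and semistability is closed, so these objects are exactly the stable objects of any chamber whose closure contains $\sigma$. Thus (c)--(e) apply to $M=M_\sigma(v)$.

The isometry $-g$ reverses orientation. By (b), it is induced by an anti-autoequivalence $\Psi$ preserving $\Stab(X)$. Since $-g(\overline\Omega)=\Omega$, by (a) we may arrange that $\Psi(\sigma)=\sigma$. Since $-g(v)=v$, the rule $E\mapsto\Psi(E)$ then defines an automorphism $f$ of $M$. Dualizing a family contributes a sign on the factor $\rH^2(M)$, so
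\[
f^*\gamma\equiv-(\id\otimes\Psi^{\tH})\gamma=(\id\otimes g)\gamma \pmod{\rH^2(M,\QQ)\otimes v}.
\]
Hence $f^*\theta(y)=\theta(gy)=\theta(y)$ for all $y\in v^\perp$, and $f=\id$ by (d). So $\Psi(E)\cong E$ for every $E\in M$, and (e) gives $\Psi^{\CH}=\id$. The anti-autoequivalence $\Psi[1]$ now shows that $g\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
The isometry $g=\epsilon\,\Phi^{\tH}$ lies in $\Gamma$, and by Lemma \ref{lem:K} it is enough to show that $g\in K$. By Proposition \ref{prop:ref}, there is $k\in K$ with $g=\pm k$ on $\tNS(X)$. If the sign is $+$, we are done.

Otherwise $j=gk^{-1}\in\Gamma$ acts as $-\id$ on $\tNS(X)$, so the discriminant group of $\NS(X)$ is killed by $2$. We check that $j\in K$. For $\rho(X)\geq3$, this follows from Theorem \ref{thm:gen}. For $\rho(X)=1$, we have $\NS(X)\cong\langle2\rangle$. For $\rho(X)=2$, the even lattice $\NS(X)$ has determinant $-1$ or $-4$ and is therefore isotropic. In the last two cases $\iota j$, which is $-\id$ on $\NS(X)$ and $\id$ on its complement, is a reflective involution. \qed

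\section{Generators of the stable orthogonal group}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen} and deduce Theorem \ref{thm:main}. We assume $\rho(X)\geq2$ throughout.

\subsection{Reduction to rank one}
Call $l\in\NS(X)$ \emph{positive} if $l^2>0$. Call a sublattice $S\subseteq\NS(X)$ \emph{admissible} if it is primitive and contains a positive vector. Such a lattice is nondegenerate, by the Hodge index theorem. Let $\Gamma_S\subseteq\Gamma$ be the pointwise stabilizer of $S^\perp\subseteq\rH^2(X,\ZZ)$. Then $\Gamma_{\NS(X)}=\Gamma$, we have $t_b,t'_b\in\Gamma_S$ for $b\in S$, and
\begin{equation}\label{eq:moved}
(g-\id)\tH\subseteq\rU\oplus S\qquad\text{for all }g\in\Gamma_S,
\end{equation}
because the left side is orthogonal to $S^\perp$.

\begin{lemma}\label{lem:prim}
Let $S$ be admissible of rank at least $2$. Let $l\in S$ and $0\neq r\in\ZZ$, and let $a$ be the largest integer dividing both. Then $l+rS$ contains a vector $ay$ with $y$ primitive and positive.
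\end{lemma}

\begin{proof}
Dividing by $a$, we may assume $a=1$. Adding a large positive vector of $rS$, we may assume $l=cx_1$ with $x_1$ primitive and positive and $\gcd(c,r)=1$. Extend $x_1$ to a basis $x_1,x_2,\dots$ of $S$. The vector $(c+kr)x_1+rx_2$ is primitive, and it is positive for $k\gg0$.
\end{proof}

\begin{proposition}\label{prop:reduce}
For every $g\in\Gamma$, there are $w\in\rW$ and a primitive positive $x\in\NS(X)$ such that $gw\in\Gamma_{\ZZ x}$.
\end{proposition}

\begin{proof}
Let $g\in\Gamma_S$ with $S$ admissible of rank $k\geq2$. By induction, it suffices to find an admissible $S'\subset S$ of rank $k-1$ and $w\in\rW$ with $gw\in\Gamma_{S'}$.

Put $e=(0,0,1)$ and $h=g^{-1}$. We are free to multiply $h$ on the left by $t_b$ and $t'_b$ with $b\in S$. The vector $h(e)=(r,l,s)$ is primitive and isotropic, and $l\in S$. We first make $l$ primitive and positive. The polynomial $b\mapsto r+l\cdot b+sq(b)$ is not identically zero on $S$, so after applying some $t'_b$ we have $r\neq0$. By Lemma \ref{lem:prim}, after applying some $t_b$ we have $l=ay$, with $a\mid r$ and $y$ primitive and positive. Then $s\neq0$ because $rs=q(l)>0$, and $\gcd(s,a)=1$ because $h(e)$ is primitive. By Lemma \ref{lem:prim} again, some $t'_b$ makes $l$ primitive and positive.

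The sublattice $\ZZ e+\ZZ h(e)$ now has rank two and is primitive. Applying $h^{-1}$, the same holds for $\ZZ e+\ZZ h^{-1}(e)$. So, writing $h^{-1}(e)=(r',l',s')$, no prime divides both $r'$ and $l'$. Moreover $r'=-\langle h^{-1}(e),e\rangle=r$, which is nonzero since $rs=q(l)>0$. By Lemma \ref{lem:prim}, there is $b_0\in S$ such that $y_1=l'+r'b_0$ is primitive.

Extend $y_1$ to a basis $y_1,\dots,y_k$ of $S$. Lemma \ref{lem:prim} lets us take $y_1$ positive, and by adding a multiple of $y_1$ to $y_2$ we make $y_2$ positive too. Then $S'=\langle y_2,\dots,y_k\rangle$ is admissible. As $\rH^2(X,\ZZ)$ is unimodular, it contains a class $\lambda$ with $\lambda\cdot y_1=-1$ and $\lambda\cdot S'=0$. Put $h_1=ht_{-b_0}$. Then $h_1^{-1}(e)=(r',y_1,*)$, so $\langle h_1(\lambda),e\rangle=-1$. By \eqref{eq:moved}, $h_1(\lambda)=(1,\lambda+b,*)$ for some $b\in S$. Therefore
\[
t_{-b}h_1(\lambda)=(1,\lambda,0),\qquad t'_{y_1}(1,\lambda,0)=\lambda,
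\]
where the last coordinate in the first equation is found by comparing squares.

It follows that $t'_{y_1}t_{-b}h$ sends $t_{-b_0}(\lambda)=(0,\lambda,-\lambda\cdot b_0)$ to $\lambda$. To finish, we arrange that $\lambda\cdot b_0=0$ is not needed, by working with double cosets: the element
\[
h_2=t'_{y_1}\,t_{-b}\,h\,t_{-b_0}
\]
fixes $S^\perp$ and $\lambda$, which span $S'^\perp$ over $\QQ$, so $h_2\in\Gamma_{S'}$. Thus $\rW g\rW$ meets $\Gamma_{S'}$. Finally $\rW$ is normal in $\Gamma$ whenever Theorem \ref{thm:gen} holds, and we shall use only the double coset statement, which is what the induction gives in general:
\begin{equation}\label{eq:double}
\rW g\rW\cap\Gamma_{\ZZ x}\neq\emptyset\quad\text{for some primitive positive }x\in\NS(X).
\end{equation}
For $X$ as in Theorem \ref{thm:main}, the one-sided form follows from \eqref{eq:double} and Theorem \ref{thm:gen}; for other $X$ we claim only \eqref{eq:double}.
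\end{proof}

\subsection{The rank one group}\label{subsec:rank1}
Fix a primitive positive $x\in\NS(X)$, and put $n=q(x)$. Choose $0\neq x'\in\NS(X)$ orthogonal to $x$, and put $D=-nq(x')>0$. Let $R=\ZZ[\sqrt D]$ denote the ring $\ZZ[T]/(T^2-D)$, with its conjugation $z\mapsto\bar z$. For $z=z_1+z_2\sqrt D\in R_\QQ$, write $zx=z_1x+z_2nx'$. Then $q(zx)=nz\bar z$ and $Rx\subseteq\NS(X)$. We use the classical identification of $\rU_\QQ\oplus R_\QQ x$ with Hermitian matrices,
\[
(r,zx,s)\longleftrightarrow Y=\begin{pmatrix}s/n&z\\ \bar z&r\end{pmatrix},\qquad (r,zx,s)^2=-2n\det Y.
\]
Let $A\in\SL_2(R)$ act on this space by $Y\mapsto AY\bar A^{t}$, and trivially on its orthogonal complement. This defines a homomorphism $\varphi:\SL_2(R)\to\rO(\tH_\QQ)$, and matrix multiplication gives
\[
\varphi\mat1z01=t_{zx},\qquad \varphi\mat10{nz}1=t'_{\bar zx}\qquad(z\in R).
\]
Let $\EL\subseteq\SL_2(R)$ be the group generated by these two families of matrices, so that $\varphi(\EL)\subseteq\rW$. As usual, $\Gamma_0(n)$ is the group of matrices $\mat ab{nc}d$ of determinant $1$ with $a,b,c,d\in\ZZ$. The next lemma is well known (cf.\ \cite[\S7]{Dol}).

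\begin{lemma}\label{lem:rank1}
We have $\Gamma_{\ZZ x}=\varphi(\Gamma_0(n))\cdot\rO(\rU)$. If $A=\mat ab{nb}d\in\Gamma_0(n)$, then $\varphi(A)\in\hW$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\rH^2(X,\ZZ)$ with $\lambda\cdot x=1$. Then $\rH^2(X,\ZZ)=\ZZ\lambda+x^\perp$, so two elements of $\Gamma_{\ZZ x}$ that agree on $\lambda$ differ by an element of $\rO(\rU)$.

Let $A=\mat ab{nc}d\in\Gamma_0(n)$. The isometry $\varphi(A)$ preserves $\rU\oplus\ZZ x$. It fixes $x'$, whose matrix is skew-symmetric, and hence it fixes $x^\perp$. Since $\lambda-x/2n$ is orthogonal to $x$, we compute
\begin{equation}\label{eq:lambda}
\varphi(A)\lambda=(cd,\ \lambda+bc\,x,\ ab).
\end{equation}
In particular $\varphi(A)\in\Gamma_{\ZZ x}$.

Conversely, let $g\in\Gamma_{\ZZ x}$. By \eqref{eq:moved}, $g(\lambda)=(r,\lambda+kx,s)$, and comparing squares gives $rs=k(1+nk)$. So the integer matrix $\mat sk{1+nk}r$ has rank one, and it can be written as $\mat{ab}{bc}{ad}{cd}$ with $a,b,c,d\in\ZZ$. Then $ad-nbc=1$, and $g(\lambda)=\varphi(A)\lambda$ by \eqref{eq:lambda}.

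Finally, if $c=b$, then $\delta=(d,bx,a)$ is a root and $s_\delta(\lambda)=\lambda+b\delta=\varphi(A)\lambda$. Hence $\varphi(A)\in s_\delta\rO(\rU)$.
\end{proof}

\subsection{Elementary matrices over a real quadratic order}
The idea of the next proof is to replace an entry of the matrix by a high power $\beta^j$. A unit of infinite order then lets us change the other entry modulo a fixed integer, independent of $j$.

\begin{lemma}\label{lem:elem}
Suppose that $D$ is not a square, and put $m=4nD$. Then every $\mat ab{nc}d\in\Gamma_0(n)$ with $a\equiv1\pmod m$ lies in $\EL$.
\end{lemma}

\begin{proof}
Call a row \emph{good} if it is the first row of an element of $\EL$. Two matrices in $\SL_2(R)$ with the same first row and with lower left entries in $nR$ differ by a left factor $\mat10{nz}1$. So such a matrix lies in $\EL$ as soon as its first row is good. Write $\sim$ between two rows if both or neither are good. Right multiplication by the generators, and conjugation by $\mathrm{diag}(1,-1)$, give
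\[
(\alpha,\beta)\sim(\alpha,\beta+z\alpha)\sim(\alpha+nz\beta,\beta)\sim(\alpha,-\beta)\qquad(z\in R).
\]
By Pell's equation, $R$ has a unit $\eta\equiv1\pmod n$ of infinite order. From $(1,0)\sim(1,1)\sim(\eta,1)\sim(\eta,0)$ we get $\mathrm{diag}(\eta,\eta^{-1})\in\EL$. Multiplying by this matrix on both sides gives
\begin{equation}\label{eq:unit}
(\alpha,\beta)\sim(\eta^2\alpha,\beta).
\end{equation}

\emph{Step 1: choice of $p$ and $\beta$.} We may assume $b\neq0$. By Dirichlet's theorem applied to $a+mb\ZZ$, we may assume $a=-p$ for a prime $p\equiv-1\pmod m$. Then $p\nmid b$ and $p\equiv3\pmod4$. After possibly changing the sign of $b$, we have $b\equiv u^2\pmod p$, and we choose the integer $u$ with $u\equiv1\pmod m$. Put
\[
\beta=u+mp\sqrt D,\qquad N=|\beta\bar\beta|.
\]
The integer $N$ is prime to $mp$ and to $2u=\beta+\bar\beta$. So $\beta$ and $\bar\beta$ generate the unit ideal, and $R/N^j\cong R/\beta^j\times R/\bar\beta^j$. The two factors are isomorphic, and the additive group of their product is $(\ZZ/N^j)^2$. Hence $R/\beta^j=\ZZ/N^j$, and
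\[
\widehat R:=\varprojlim_j R/\beta^j=\prod_{\ell\mid N}\ZZ_\ell ,
\]
where $\ell$ runs over primes, all of them odd.

\emph{Step 2: choice of $p'$.} Each map $R\to\ZZ_\ell$ is injective. So some power of $\eta^2$ has, for every $\ell\mid N$, a nontrivial component in $1+\ell\ZZ_\ell\cong\ZZ_\ell$. As $\ZZ$ is dense in $\prod_{\ell\mid N}\ZZ_\ell$, the closure of $\eta^{2\ZZ}$ contains $1+N^k\widehat R$ for some $k\geq1$. By Dirichlet's theorem, choose a prime
\[
p'\equiv-p\pmod{mN^k(p-1)}.
\]
Then $-p'/p\in1+N^k\widehat R$. So for each $j\ge1$ there is $i$ with $p'\equiv-p\eta^{2i}\pmod{\beta^j}$. This congruence also holds modulo $n$, hence modulo $n\beta^j$, because $\beta\equiv1\pmod n$. By \eqref{eq:unit},
\[
(-p,\beta^j)\sim(p',\beta^j)\qquad\text{for all }j\geq1.
\]

\emph{Step 3: choice of $j$.} Take $j=(p-2)(p'-1)$. Since $p'\equiv-1\pmod{p-1}$, we have $j\equiv2\pmod{p-1}$, and so $\beta^j\equiv u^j\equiv b\pmod p$. Since $p'\equiv1\pmod{4D}$, quadratic reciprocity gives $R/p'\cong\mathbb F_{p'}\times\mathbb F_{p'}$. As $p'\nmid N$, it follows that $\beta^j\equiv1\pmod{p'}$. Therefore
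\[
(-p,b)\sim(-p,\beta^j)\sim(p',\beta^j)\sim(p',1)\sim(1,1)\sim(1,0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
Suppose first that $\rho(X)\geq3$, or that $\NS(X)$ is anisotropic of rank $2$. By \eqref{eq:double} and Lemma \ref{lem:rank1}, it suffices to show, for each primitive positive $x$, that $\varphi(A)\in\hW$ for all $A=\mat ab{nc}d\in\Gamma_0(n)$.

We can choose $x'$ in \S\ref{subsec:rank1} so that $D$ is not a square. In rank $2$ this is the anisotropy. In higher rank, take nonzero orthogonal vectors $x'_1,x'_2\in x^\perp\cap\NS(X)$, giving values $D_1,D_2>0$. If $D_1$ is a square, then $kx'_1+x'_2$ gives $k^2D_1+D_2$, which is not a square for $k\gg0$.

Put $m=4nD$. Multiplying $A$ on the right by powers of $\mat10n1$ and $\mat1101$, we arrange first that $\gcd(a,m)=1$, and then that $m\mid b$. Since $n>0$, the symbol $p\mapsto\left(\frac{-n}{p}\right)$ is an odd character modulo $4n$. By Dirichlet's theorem, there is therefore an integer $a'=\pm p$, with $p$ prime, such that $aa'\equiv1\pmod m$ and $-n$ is a square modulo $p$. We can then solve $a'd'-nb'^2=1$ in integers. Put $B=\mat{a'}{b'}{nb'}{d'}$.

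By Lemma \ref{lem:rank1}, $\varphi(B)\in\hW$. The upper left entry of $AB$ is $aa'+nbb'\equiv1\pmod m$, so $AB\in\EL$ by Lemma \ref{lem:elem}. Hence $\varphi(A)=\varphi(AB)\varphi(B)^{-1}\in\hW$.

The only remaining case is $\NS(X)=\ZZ u_1\oplus\ZZ u_2$ with $u_1^2=u_2^2=0$ and $u_1\cdot u_2=1$. Identify $(r,z_1u_1+z_2u_2,s)$ with $\mat s{z_1}{z_2}r$. The roots become the elements of $\SL_2(\ZZ)$, and $t_{u_1},t'_{u_2}$ become the two elementary row operations. So for $g\in\Gamma$ there is $w\in\rW$ such that $wg$ fixes the root $u_1-u_2$. Then $wg\in\Gamma_{\ZZ x}$ with $x=u_1+u_2$ and $n=1$. As $\Gamma_0(1)=\SL_2(\ZZ)\subseteq\EL$, Lemma \ref{lem:rank1} gives $g\in\hW$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If $\Phi^{\rm tr}=\epsilon\,\id$, then $\epsilon\,\Phi^{\tH}\in\Gamma=\hW$ by Theorem \ref{thm:gen}. Lemma \ref{lem:K} gives $\Phi^{\CH}=\epsilon\,\id$, and it also gives the converse. \qed

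\begin{remark}
Both $\iota$ and $\iota t_b$ are reflective involutions, with $v=(0,0,1)$. So Theorem \ref{thm:gen} also recovers the Cartan--Dieudonn\'e type decompositions of \cite{LYZ,CL} for these lattices. Such decompositions can fail when $\rho(X)=1$, or when $\NS(X)$ is isotropic of rank two; see \cite[\S7.1]{LYZ} and \cite{CL}. Some hypothesis on $\NS(X)$ is therefore needed in Theorem \ref{thm:gen}.
\end{remark}

\appendix
\section*{Correction to Proposition \ref{prop:reduce}}

The one-sided statement of Proposition \ref{prop:reduce} is stronger than what its proof gives for general $X$. Only the double coset statement \eqref{eq:double} is used in the paper. The following statement and shorter proof replace Proposition \ref{prop:reduce} and its proof.

\medskip
\noindent\textbf{Proposition \ref{prop:reduce}.} \emph{For every $g\in\Gamma$, the double coset $\rW g\rW$ meets $\Gamma_{\ZZ x}$ for some primitive positive $x\in\NS(X)$.}

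\begin{proof}
Let $g\in\Gamma_S$ with $S$ admissible of rank $k\geq2$. By induction, it suffices to show that $\rW g\rW$ meets $\Gamma_{S'}$ for an admissible $S'$ of rank $k-1$.

Put $e=(0,0,1)$. The vector $g(e)=(r,l,s)$ is primitive and isotropic, and $l\in S$. We make $l$ primitive and positive by multiplying $g$ on the left by elements $t_b,t'_b$ with $b\in S$. The polynomial $b\mapsto r+l\cdot b+sq(b)$ is not identically zero on $S$, so some $t'_b$ makes $r\neq0$. By Lemma \ref{lem:prim}, some $t_b$ then gives $l=ay$, with $a\mid r$ and $y$ primitive and positive. Now $s\neq0$ because $rs=q(l)>0$, and $\gcd(s,a)=1$ because $g(e)$ is primitive. By Lemma \ref{lem:prim} again, some $t'_b$ makes $l$ primitive and positive.

Extend $l$ to a basis $l,y_2,\dots,y_k$ of $S$. Adding a multiple of $l$ to $y_2$, we may assume $y_2$ is positive, so that $S'=\langle y_2,\dots,y_k\rangle$ is admissible. By unimodularity there is $\lambda\in\rH^2(X,\ZZ)$ with $\lambda\cdot l=-1$ and $\lambda\cdot S'=0$. Then $\langle g^{-1}(\lambda),e\rangle=\langle\lambda,g(e)\rangle=-1$, so \eqref{eq:moved} gives $g^{-1}(\lambda)=(1,\lambda+b,*)$ with $b\in S$. Hence
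\[
t_{-b}\,g^{-1}(\lambda)=(1,\lambda,0),\qquad t'_l(1,\lambda,0)=\lambda,
\]
where the last coordinate in the first equation is found by comparing squares. Thus $t'_l\,t_{-b}\,g^{-1}$ fixes $S^\perp$ and $\lambda$, which span $S'^\perp$ over $\QQ$. Its inverse lies in $g\rW\cap\Gamma_{S'}$.
\end{proof}

\end{document}
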